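# Asymptotically best covariate-adjusted response-adaptive designs, for all subgroups at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Hu, Cheung and Chan proved a central limit theorem for the allocation proportions of a covariate-adjusted response-adaptive design. Zhang and Hu later proposed a smaller covariance as the best possible and asked for a design attaining it. We construct one, for any number of treatments and arbitrary covariates, under the hypotheses of the original theorem. The same design is optimal within every covariate subgroup whose target is smooth in the parameter, without being told the subgroup. We prove matching convolution and local minimax bounds, with and without a correct response model. We also find the sharp cost of optimality, in interim updates and in departure from the target probabilities.

## 1. Introduction

### Setting

Patients carry i.i.d. vectors $(\xi_i,Y_{i1},\dots,Y_{iK})$, $K\ge2$, distributed as $(\xi,Y_1,\dots,Y_K)$ and with values in standard Borel spaces. The covariate $\xi$ has law $P$. Patient $i$ receives treatment $A_i$, and only the response $Y_{iA_i}$ is observed. Let $X_i\in\mathbb R^K$ be the indicator vector of $A_i$, and let $N_n=\sum_{i\le n}X_i$.

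Let $\mathcal F_n$ be generated by the vectors and assignments of the first $n$ patients. Later patients' vectors are independent of $\mathcal F_n$. A *design* is a sequence of functions $\psi_i(\cdot)$, computed from the observed data of the first $i-1$ patients, such that
$$\Pr(A_i=k\mid\mathcal F_{i-1},\xi_i,Y_{i1},\dots,Y_{iK})=\psi_{ik}(\xi_i).$$

A *target* is a measurable probability vector $\pi(t,x)$, $t\in\Theta\subset\mathbb R^d$. The true parameter $\theta$ is estimated by $\hat\theta_n\in\Theta$. Write $\pi(x)=\pi(\theta,x)$ and $v=E\pi(\xi)$, and let $D$ be the derivative of $E\pi(t,\xi)$ at $\theta$. One wants
$$\psi_n(x)\to\pi(x)\quad\text{a.s. for every }x,\tag{1}$$
with $N_n/n$ as close to $v$ as possible.

### Previous results

Zhang, Hu, Cheung and Chan [1, Theorem 2.1] take $\psi_n=\pi(\hat\theta_{n-1},\cdot)$. With $V$ the asymptotic covariance of $\hat\theta_n$, they prove (1) and $\sqrt n(N_n/n-v)\Rightarrow N(0,\Sigma)$, where $\Sigma=\operatorname{diag}v-vv^T+2DVD^T$. Equivalently,
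$$\Sigma=B+E[\operatorname{diag}\pi-\pi\pi^T]+DVD^T,\qquad B=\operatorname{Var}\pi(\xi)+DVD^T.\tag{2}$$

Zhang and Hu [2] argued that $B$, with $V$ the inverse Fisher information, is the best possible covariance. They called a design *efficient* if it satisfies (1) and attains $B$, and posed the problem of finding one for any target. Their own design has $K=2$ and covariance $B+(\Sigma-B)/(1+2\lambda)$ with a finite constant $\lambda$, so it is not efficient.

Without covariates, the bound is due to Hu, Rosenberger and Zhang [3], and the ERADE design of Hu, Zhang and He [4] attains it. Zhang [5] attains it for $K$ arms with convergent assignment probabilities. There is a version with groups of size $o(n^{1/2-\varphi})$, $\varphi>0$ [6], and a nonparametric version [7]. These designs can be run within finitely many strata that have separate parameters. ERADE-type rules have also been used with general covariates [8], but their probabilities do not satisfy (1).

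For continuous covariates, [9, 10] balance covariate features at a fixed allocation ratio. Fang and Ma [11] allow an adaptive two-arm target. They keep the imbalance of a prespecified finite-dimensional feature bounded, relative to the running targets. Other features in general retain imbalance of order $\sqrt n$. The papers [12, 13, 14] study the different question of efficient treatment-effect estimation.

To my knowledge, the problem of [2] has remained open for general covariates.

### What is new

1. One design removes both excess terms in (2) and satisfies (1), which solves the problem of [2]. It does the same for subgroup counts and square-integrable covariate-weighted counts (Theorems 1 and 2).
2. Its covariance is optimal among all designs with the same limiting allocation, also when the working model is wrong (Theorem 3).
3. Among patients $n+1,\dots,2n$, a regular efficient design needs a diverging number of updates and a diverging total squared departure from the target. Any rate of divergence suffices (Theorem 4).

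## 2. The design

Split the patients into batches $\mathcal B_j=(n_{j-1},n_j]$, with $n_0=0$ and deterministic nondecreasing sizes $b_j$. Write $[i]$ for the batch index of patient $i$. We require
$$\gamma_j:=n_j/b_j\to\infty,\qquad \gamma_j=n_j^{o(1)}.$$
For example, $b_j=\lceil e^{\sqrt j}\rceil$ uses $O(\log^2n)$ batches for $n$ patients. It follows that
$$n_{j-1}/n_j\to1,\qquad b_j=n_j^{1-o(1)},\qquad \sum_jn_j^{-\epsilon}<\infty\quad\text{for all }\epsilon>0.\tag{3}$$
The last claim holds because $n_j^{-\epsilon}=b_j\gamma_jn_j^{-1-\epsilon}=O\big(\sum_{i\in\mathcal B_j}i^{-1-\epsilon/2}\big)$.

Fix nested finite partitions $\mathcal P_j$ of the covariate space that together generate its $\sigma$-field and have $L_j=o(\sqrt{b_j})$ cells. Any generating sequence works if it is refined slowly enough.

**Step 1: extrapolate the estimate.** Let $\vartheta_j=\hat\theta_{n_{j-2}}$ for $j\ge3$, and let $\vartheta_0=\vartheta_1=\vartheta_2\in\Theta$ be an initial guess. Put
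$$t_j^*=\frac{n_j\vartheta_j-n_{j-1}\vartheta_{j-1}}{b_j}.$$
Let $t_j=t_j^*$ if $t_j^*\in\Theta$, and $t_j=\vartheta_j$ otherwise. Set $p_j(x)=\pi(t_j,x)$.

**Step 2: correct the previous batch's randomization error.** With $z_0=0$ and $z_{j-1}$ as defined in Step 3, put
$$\Omega_j=\{x:\min_kp_{jk}(x)\ge n_j^{-1/5}/K\},\qquad u_j=1_{\Omega_j}z_{j-1}.$$
Let $q_j(x)=p_j(x)-u_j(x)$ if $|u_{jk}(x)|\le p_{jk}(x)/2$ for all $k$. Otherwise let $q_j(x)=p_j(x)$.

**Step 3: randomize.** Use $\psi_i=q_j$ for every $i\in\mathcal B_j$. Let $\varepsilon_i=X_i-q_j(\xi_i)$. For $C\in\mathcal P_j$, let $\nu_j(C)=\#\{i\in\mathcal B_j:\xi_i\in C\}$ and
$$z_j(x)=\frac{b_j}{b_{j+1}}\cdot\frac{\sum_{i\in\mathcal B_j,\ \xi_i\in C}\varepsilon_i}{\nu_j(C)\vee\sqrt{b_j}},\qquad x\in C.$$

The coordinates of $z_j$ sum to zero. Hence $q_j$ is a probability vector, and $p_j/2\le q_j\le3p_j/2$. The design uses neither $P$ nor the final sample size. Responses from batch $j$ are not needed until batch $j+2$ starts.

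Step 1 makes the average of all parameters used so far equal to a recent estimate. This removes the extra $DVD^T$ in (2). Step 2 removes the other excess term.

The use of feedback follows the doubly adaptive biased coin [2, 15], and diverging feedback strength appears in [5]. Step 2 is a randomized, cellwise analogue of the error feedback in sigma–delta quantization.

## 3. Results

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2(P)$ norm. For a tuple $G=(G_1,\dots,G_K)$ of functions of $(x,y)$, we identify $G_k$ with $G_k(\xi,Y_k)$ and put
$$G(i)=G_{A_i}(\xi_i,Y_{iA_i}),\qquad \bar G_k(x)=E[G_k\mid\xi=x],\qquad E_\pi G=\sum_kE[\pi_k(\xi)G_k].$$

Let $F(x)$ be a matrix with $K$ columns and entries in $L^2(P)$. Put
$$N_n(F)=\sum_{i\le n}F(\xi_i)X_i,\qquad g_F(t)=E[F(\xi)\pi(t,\xi)].$$
Call $F$ *admissible* if, for some $\delta>0$ and some matrix $D_F$,
$$g_F(t)=g_F(\theta)+D_F(t-\theta)+O(|t-\theta|^{1+\delta})\quad\text{as }t\to\theta.$$
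If $t\mapsto\pi(t,\cdot)$ has such an expansion in $L^2(P)$, then every $F$ is admissible. An example is $\pi_k(t,x)\propto\exp(t_k^Tx)$ with $E|\xi|^{2+2\delta}<\infty$ and $\delta\le1$.

We use two assumptions.

**(A)** The point $\theta$ is interior to $\Theta$. For every $x$, $\pi(\cdot,x)$ is continuous at $\theta$ and all $\pi_k(x)$ are positive.

**(E)** There are square-integrable $\mathbb R^d$-valued functions $h_0(x)$ and $h=(h_1,\dots,h_K)$, with $Eh_0=0$ and $\bar h_k=0$, such that the martingale $T_n=\sum_{i\le n}\{h_0(\xi_i)+h(i)\}$ satisfies
$$\hat\theta_n-\theta=T_n/n+o_P(n^{-1/2}).$$
Moreover, $\hat\theta_{n_j}-\theta=O(n_j^{-1/2+\epsilon})$ a.s. for every $\epsilon>0$.

Condition A of [1] implies (A) and the admissibility of $F=I_K$. Hypothesis (2.4) of [1] is the following condition, which implies (E) by Lemma 1(a) below.

**(E′)** With $h$ as above and $h_0=0$, $\ \hat\theta_n-\theta=T_n/n+o(|T_n|/n+n^{-1/2})$ a.s.

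**Theorem 1 (attainment).** Use the design of Section 2, assume (A) and (E), and let $V=E_\pi hh^T$.

(i) Property (1) holds, and $\sqrt n(\hat\theta_n-\theta)\Rightarrow N(0,Eh_0h_0^T+V)$.

(ii) For every admissible $F$,
$$N_n(F)=\sum_{i\le n}F(\xi_i)\pi(\xi_i)+D_FT_n+o_P(\sqrt n).\tag{4}$$
Consequently $\sqrt n\{N_n(F)/n-g_F(\theta)\}\Rightarrow N(0,B_F)$, where
$$B_F=\operatorname{Var}\{F(\xi)\pi(\xi)+D_Fh_0(\xi)\}+D_FVD_F^T.$$

(iii) Under (E′), for bounded admissible $F$, both $\hat\theta_n-\theta$ and $N_n(F)/n-g_F(\theta)$ are $O(\sqrt{\log\log n/n})$ a.s.

Taking $F=I_K$ gives the conclusions of [1, Theorem 2.1] under its hypotheses, **with $B$ in place of $\Sigma$**.

For a subgroup $C$ with $P(C)>0$, let $v_C(t)=E[\pi(t,\xi)\mid\xi\in C]$. Let $n_C$ be the size of the subgroup after $n$ patients and $N_{n|C}$ its vector of treatment counts. Suppose $h_0=0$ and $1_CI_K$ is admissible. Then $F=1_C\{I_K-v_C(\theta)\mathbf 1^T\}$ gives
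$$\sqrt{n_C}\,\{N_{n|C}/n_C-v_C(\theta)\}\Rightarrow N\big(0,\ \operatorname{Var}(\pi(\xi)\mid\xi\in C)+P(C)\,\dot v_CV\dot v_C^T\big).$$
For an atom $C=\{x\}$, only the second term remains. In [1, Theorem 2.2] the covariance is twice that term plus $\operatorname{diag}\pi(x)-\pi(x)\pi(x)^T$.

Stacking rows gives joint convergence for any finite collection of admissible $F$. Uniformity over all $F$ is not claimed.

### Estimators

As in [1, 2], the assumption on $\hat\theta_n$ refers to the design in use. We verify it in two settings, both under the following condition.

**(M)** The set $\Theta$ is compact. The criteria $m_k^t(x,y)$ are continuous in $t$, with $E\sup_t|m_k^t|<\infty$, and $\theta$ is the unique maximizer of $\sum_kEm_k^t$. On a ball about $\theta$ they are $C^2$, with $E\sup_t|\ddot m_k^t|<\infty$. The functions $s_k=\dot m_k^\theta$ are square-integrable.

**(P) Correct parametric model.** Each $e^{m_k^t(x,\cdot)}$ is a density with respect to a measure $\mu_k$. At $t=\theta$ it is the true conditional density of $Y_k$. We assume that $\bar s_k=0$, that $E[-\ddot m_k^\theta\mid\xi]=E[s_ks_k^T\mid\xi]$, and that
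$$E\big(e^{(m_k^{\theta+a}-m_k^\theta)/2}-1-a^Ts_k/2\big)^2=o(|a|^2).$$
The information $\mathcal I=E_\pi ss^T$ is nonsingular. Each $\pi_k(\cdot,x)$ is continuous and positive on $\Theta$.

**(N) No response model.** We assume only that $H=-\sum_kE\ddot m_k^\theta$ is nonsingular and that $\inf_{k,t,x}\pi_k(t,x)>0$.

Setting (P) covers the logistic and normal linear regressions of [1] when $E|\xi|^2<\infty$ and $E\xi\xi^T$ is nonsingular.

Let $\hat\theta_n$ be a measurable maximizer of $\sum_{i\le n}\omega_im^t(i)$, where $\omega_i=1$ in (P) and $\omega_i=1/p_{[i],A_i}(\xi_i)$ in (N). Weighting by the target, rather than by the actual assignment probability, follows [11].

**Theorem 2 (estimators).** Use the design of Section 2, and assume (A) and (M).

* In (P), condition (E′) holds with $h_k=\mathcal I^{-1}s_k$, so $V=\mathcal I^{-1}$.
* In (N), condition (E) holds with $h_0=H^{-1}\sum_k\bar s_k$ and $h_k=H^{-1}(s_k-\bar s_k)/\pi_k$. Moreover, for every square-integrable $G$,
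$$\sum_{i\le n}\omega_iG(i)=\sum_{i\le n}\Big\{\sum_k\bar G_k(\xi_i)+\frac{(G-\bar G)(i)}{\pi_{A_i}(\xi_i)}\Big\}+o_P(\sqrt n).\tag{5}$$

By (5), the plain weighted estimator of $E(Y_1-Y_2)$ attains Hahn's bound [16] for the propensity $\pi$. This needs only second moments of the responses and no outcome regression. See [13, 14] for other designs attaining such bounds.

### Optimality

Call a design *on target* if
$$n^{-1}\sum_{i\le n}X_i1_C(\xi_i)\to\int_C\pi\,dP$$
in probability for every measurable $C$. This is weaker than (1).

In setting (P) or (N), take $h_0$ and $h$ from Theorem 2. Let $\mathbb H$ consist of the square-integrable tuples $\sigma=(\sigma_0(x);\sigma_1,\dots,\sigma_K)$ with $E\sigma_0=0$ and $\bar\sigma_k=0$. In (P), require also that $\sigma_k=a^Ts_k$ for all $k\ge1$ and a common $a\in\mathbb R^d$. Give $\mathbb H$ the inner product
$$\langle\sigma,\sigma'\rangle=E\sigma_0\sigma_0'+\sum_{k\ge1}E\pi_k\sigma_k\sigma_k'.$$

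For $\sigma\in\mathbb H$, define a local alternative $\mathbb P_{n,\sigma}$ as follows. Put $\tau_n(y)=\frac12\tanh(2y/\sqrt n)$.

* Multiply the covariate law by $\rho_{n0}=1+\tau_n(\sigma_0)-E\tau_n(\sigma_0)$.
* In (P), replace $\theta$ by $\theta_{n,\sigma}=\theta+a/\sqrt n$. Let $\rho_{nk}$ be the resulting conditional likelihood ratio for $Y_k$.
* In (N), multiply the conditional law of $Y_k$ by $\rho_{nk}=1+\tau_n(\sigma_k)-E[\tau_n(\sigma_k)\mid\xi]$. Let $\theta_{n,\sigma}$ maximize $\sum_kE[\rho_{n0}\rho_{nk}m_k^t]$.

The target value and the normalized allocation error under this alternative are
$$\kappa_{n,\sigma}=E[\rho_{n0}F(\xi)\pi(\theta_{n,\sigma},\xi)],\qquad S_{n,\sigma}=\sqrt n\{N_n(F)/n-\kappa_{n,\sigma}\}.$$
A design is *regular for $F$* if, under $\mathbb P_{n,\sigma}$, the error $S_{n,\sigma}$ has a limit law that does not depend on $\sigma$.

**Theorem 3 (lower bound).** Assume (A), (M), and (P) or (N). Let $F$ be admissible, and take any on-target design.

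(i) For every symmetric, lower semicontinuous $\ell\ge0$ with convex sublevel sets,
$$\sup_{\mathbb H_0\subset\mathbb H\text{ finite}}\ \liminf_n\ \max_{\sigma\in\mathbb H_0}E_{n,\sigma}\ell(S_{n,\sigma})\ge\int\ell\,dN(0,B_F).$$

(ii) If the design is regular for $F$, its limit law is the convolution of $N(0,B_F)$ with a probability law.

(iii) The design is regular for $F$ with limit $N(0,B_F)$ if and only if (4) holds.

In particular, our design attains equality in (i) for every admissible $F$ whenever $\ell$ is also bounded and continuous.

### The cost of optimality

Define the number of updates and the total squared departure from the target by
$$\mathcal U_n=\#\{n<i\le2n:\psi_i\ne\psi_{i-1}\},\qquad \mathcal E_n=\sum_{n<i\le2n}\|\psi_i-\pi\|^2.$$

**Theorem 4 (sharp cost).** Assume (A), and let $I_K$ be admissible.

(i) For any design satisfying (1), and (4) with $F=I_K$, both $\mathcal U_n$ and $\mathcal E_n$ tend to infinity in probability.

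(ii) Let $r_n\to\infty$ arbitrarily slowly. The batches and partitions in Section 2 can be chosen, depending only on $(r_n)$, so that $\mathcal U_n=O(r_n)$. For this choice, $\mathcal E_n=O_P(r_n)$ whenever (E′) holds and $\|\pi(t,\cdot)-\pi\|=O(|t-\theta|)$.

By Theorem 3(iii), part (i) applies to every regular efficient design.

## 4. Martingale facts

**Lemma 1.** The following statements hold for any design.

(a) Let $d_i$ be $\mathcal F_i$-measurable with $|d_i|\le\zeta_i$, where $\zeta_i$ is a fixed function of $(\xi_i,Y_{i1},\dots,Y_{iK})$. Then $\sum_{i\le n}(d_i-E[d_i\mid\mathcal F_{i-1}])$ is a.s. $o(n)$ if $E\zeta_1<\infty$, and a.s. $O(\sqrt{n\log\log n})$ if $E\zeta_1^2<\infty$. For constant $\zeta_i$, any filtration may be used.

(b) Property (1) implies that the design is on target. For an on-target design and integrable $G$, $n^{-1}\sum_{i\le n}G(i)\to E_\pi G$ in probability.

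(c) Let the design be on target and $G$ square-integrable. Let $d_i$ be square-integrable martingale differences with $E|d_i-G(i)|^2\to0$. Then the finite-dimensional laws of $s\mapsto n^{-1/2}\sum_{i\le ns}d_i$ converge to those of Brownian motion with covariance $E_\pi GG^T$.

*Proof.* (a) We may assume that $d_i$ is scalar. For the first claim, replace $d_i$ by $d_i1\{\zeta_i\le i\}$. Almost surely only finitely many terms change. The conditional means change by at most $E\zeta_11\{\zeta_1>i\}\to0$. Since $\sum_ii^{-2}E\zeta_1^21\{\zeta_1\le i\}<\infty$, martingale convergence and Kronecker's lemma give the claim.

For the second claim, put $c_i=\sqrt{i/\log\log i}$ and $a_i=i/c_i$ for $i\ge16$. Since $\sum_{i\le n}a_i^{-1}=O(c_n)$,
$$\sum_ia_i^{-1}E\zeta_11\{\zeta_1>c_i\}=O(E\zeta_1^2)<\infty.$$
By Kronecker's lemma, replacing $d_i$ by $d_i1\{\zeta_i\le c_i\}$ changes the centered sum by $o(a_n)$ a.s.

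Up to time $n$, the new martingale has increments at most $2c_n$ and predictable variance at most $nE\zeta_1^2$. By Freedman's inequality [17], its maximum modulus exceeds $Ma_n$ with probability at most
$$2\exp\{-M^2\log\log n/(2E\zeta_1^2+4M)\}.$$
For large $M$ this is summable along $n=2^l$, and Borel–Cantelli applies.

(b) The first claim follows from (a), since $E[X_i1_C(\xi_i)\mid\mathcal F_{i-1}]=\int_C\psi_i\,dP$. For the second, (a) lets us replace $G$ by $\bar G$. The claim holds by definition for simple $\bar G$, and in general by $L^1(P)$ approximation.

(c) The variables $|d_i|^2$ are uniformly integrable, so $E\max_{i\le n}|d_i|^2=o(n)$. By (b), $n^{-1}\sum_{i\le ns}d_id_i^T\to sE_\pi GG^T$ in probability. These facts verify the hypotheses of the martingale central limit theorem [18, Theorem 3.2] for every linear combination of increments. ∎

## 5. The design balances every square-integrable function

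This section concerns the design of Section 2. Put $\mathcal G_j=\mathcal F_{n_j}$, trivial for $j\le0$, and $\mathcal H_j=\mathcal G_{j-1}\vee\sigma(\xi_i:i\in\mathcal B_j)$.

The function $q_j$ is $\mathcal G_{j-1}$-measurable. Because of the lag in Step 1, so are $p_{j+1}$ and $\Omega_{j+1}$. Given $\mathcal H_j$, the residuals $\varepsilon_i$, $i\in\mathcal B_j$, are independent and centered, with $E[|\varepsilon_i|^2\mid\mathcal H_j]\le1$. Hence, for $\mathcal H_j$-measurable vectors $a_i$,
$$E\Big(\sum_{i\in\mathcal B_j}\varepsilon_i\cdot a_i\Big)^2\le\sum_{i\in\mathcal B_j}E|a_i|^2.\tag{6}$$

**Lemma 2.** Almost surely, $\sup_x|z_j(x)|\to0$ and $q_j=p_j-u_j$ for all large $j$. Also, a.s., $|q_{jk}(x)-p_{jk}(x)|\le o(1)\,p_{jk}(x)$ uniformly in $k$ and $x$.

*Proof.* Condition on $\mathcal H_j$. By Hoeffding's inequality, a given coordinate of $z_j$ on a given cell exceeds $b_j^{-2/9}$ in modulus with probability at most $2\exp(-2b_j^{-4/9}\sqrt{b_j})$. By (3), $\sum_jKL_j\exp(-2b_j^{1/18})<\infty$. So a.s., for all large $j$, every coordinate of $z_j$ is at most $b_j^{-2/9}$ in modulus. By the definition of $\Omega_j$,
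$$|u_{jk}|\le Kn_j^{1/5}b_{j-1}^{-2/9}\,p_{jk}=o(1)\,p_{jk}.$$
All three claims follow. ∎

For $i\in\mathcal B_j$ with $\xi_i\in C\in\mathcal P_j$, define the $\mathcal H_j$-measurable weight
$$w_i=\frac{b_jP(C)}{\nu_j(C)\vee\sqrt{b_j}}.$$

**Lemma 3.** We have $E[w_i^2\mid\mathcal G_{j-1},\xi_i]\le2$ and $E(1-w_i)^2\le(5+3L_j)/\sqrt{b_j}$. Almost surely, $w_i\le2$ for all large $i$.

*Proof.* Write $b=b_j$ and $\mu=bP(C)$. Given $\mathcal G_{j-1}$ and $\xi_i\in C$, the count $\nu=\nu_j(C)$ is distributed as $1+\mathrm{Bin}(b-1,P(C))$. Summing binomial probabilities gives
$$E\frac\mu\nu=1-(1-P(C))^b\ge1-e^{-\mu},\qquad E\frac1{\nu(\nu+1)\cdots(\nu+l-1)}\le\mu^{-l}.$$
For $\nu\ge1$ we have both
$$\frac1{\nu^2}\le\frac2{\nu(\nu+1)}\qquad\text{and}\qquad\frac1{\nu^2}\le\frac1{\nu(\nu+1)}+\frac3{\nu(\nu+1)(\nu+2)}.$$
Thus $E(\mu/\nu)^2\le\min(2,1+3/\mu)$. Since $w_i\le\mu/\nu$, this proves the first claim. It also gives $E(1-\mu/\nu)^2\le2e^{-\mu}+3/\mu\le5/\mu$.

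If $\mu\ge\sqrt b$, then $|1-w_i|\le|1-\mu/\nu|$. The remaining cells have total probability at most $L_j/\sqrt b$, and on each of them the conditional mean of $(1-w_i)^2$ is at most $3$. This proves the second claim.

Finally, $w_i>2$ requires a cell with $\mu>2\sqrt b$ and $\nu_j(C)<\mu/2$. By Chernoff's bound, batch $j$ has such a cell with probability at most $L_je^{-\sqrt{b_j}/4}$. This is summable by (3). ∎

**Proposition 4.** Let $f_j(\cdot)$ be $\mathcal G_{j-2}$-measurable $\mathbb R^K$-valued functions with $|f_j|\le\Phi$ for a fixed $\Phi\in L^2(P)$. Put
$$R_n=\sum_{i\le n}\{X_i-p_{[i]}(\xi_i)\}\cdot f_{[i]}(\xi_i).$$

(a) For every $\epsilon>0$, $R_{n_j}=O(n_j^{1/2+\epsilon})$ a.s.

(b) Assume (A). Suppose that a.s. $t_j\to\theta$ and $f_j\to f$ pointwise, where $f$ is nonrandom. Then $R_n=o_P(\sqrt n)$.

(c) If $\Phi$ is bounded, then $R_n=O(\sqrt{n\log\log n})$ a.s.

*Proof.* By Lemma 2, $R_n$ differs by an a.s. eventually constant sequence from
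$$\tilde R_n=\sum_{i\le n}\{\varepsilon_i-u_{[i]}(\xi_i)\}\cdot f_{[i]}(\xi_i).$$
Put
$$c_j=\int u_j\cdot f_j\,dP,\qquad Q_n=\sum_{i\le n}\{(u_{[i]}\cdot f_{[i]})(\xi_i)-c_{[i]}\}.$$
Then $Q_n$ is a martingale. Since $|z_j|\le\sqrt2$, Lemma 2 and bounded convergence give
$$EQ_n^2\le\|\Phi\|^2\sum_{i\le n}E\sup_x|z_{[i]-1}(x)|^2=o(n).$$

Let $\tilde f_j$ be the $P$-average of $1_{\Omega_{j+1}}f_{j+1}$ over the cells of $\mathcal P_j$, set to zero on null cells. This function is $\mathcal G_{j-1}$-measurable. Because $z_j$ is constant on cells,
$$Z_j':=b_{j+1}c_{j+1}=\sum_{i\in\mathcal B_j}w_i\,\varepsilon_i\cdot\tilde f_j(\xi_i).\tag{7}$$
This is the mean correction made in batch $j+1$. We compare it with the error made in batch $j$,
$$Z_j=\sum_{i\in\mathcal B_j}\varepsilon_i\cdot f_j(\xi_i).$$
Let $J=[n]$, $\lambda=(n_J-n)/b_J\in[0,1)$ and $Z_0'=0$. Then $\sum_{i\le n}c_{[i]}=\sum_{j<J}Z_j'-\lambda Z_{J-1}'$, so
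$$\tilde R_n=\sum_{j<J}(Z_j-Z_j')+\lambda Z_{J-1}'+\sum_{n_{J-1}<i\le n}\varepsilon_i\cdot f_J(\xi_i)-Q_n.\tag{8}$$

By (6), Lemma 3 and Jensen's inequality, $EZ_j^2\le b_j\|\Phi\|^2$ and $EZ_j'^2\le2b_j\|\Phi\|^2$. The bound for $Z_j$ also holds for its partial sums. Since $b_J=o(n)$, the last three terms of (8) have second moments $o(n)$. The variables $Z_j-Z_j'$ are martingale differences for $(\mathcal G_j)$, so they are orthogonal.

(a) These bounds give $E\tilde R_n^2=O(n)$. Apply Chebyshev's inequality, (3) and Borel–Cantelli.

(b) It suffices to show that $E(Z_j-Z_j')^2=o(b_j)$. Let $f^\circ$ be nonrandom and constant on the cells of some $\mathcal P_l$. For $j\ge l$, write
$$f_j-w_i\tilde f_j=(f_j-f^\circ)+(1-w_i)f^\circ+w_i(f^\circ-\tilde f_j).$$
By (6), Lemma 3 and Jensen's inequality,
$$\frac{E(Z_j-Z_j')^2}{3b_j}\le E\|f_j-f^\circ\|^2+\frac{5+3L_j}{\sqrt{b_j}}\sup|f^\circ|^2+2E\|1_{\Omega_{j+1}}f_{j+1}-f^\circ\|^2.$$
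By (A), a.s. $1_{\Omega_j}\to1$ pointwise. By dominated convergence, the right side tends to $3\|f-f^\circ\|^2$. This can be made arbitrarily small, because the partitions generate the $\sigma$-field.

(c) Both $Q_n$ and $\sum_{i\le n}\varepsilon_i\cdot f_{[i]}(\xi_i)$ are martingales with bounded increments. So is
$$\sum_{i\le n}(w_i\wedge2)\,\varepsilon_i\cdot\tilde f_{[i]}(\xi_i),$$
for the filtration that reveals all covariates of a batch at its start. By (7) and Lemma 3, its value at $n_j$ is $\sum_{l\le j}Z_l'+O(1)$ a.s. Moreover, $\sum_{i\le n}c_{[i]}$ is a convex combination of $\sum_{l\le J-1}Z_l'$ and $\sum_{l\le J-2}Z_l'$. Now apply Lemma 1(a) to the three martingales. ∎

## 6. Proof of Theorem 1

We have
$$t_j^*-\theta=\gamma_j(\vartheta_j-\theta)-(\gamma_j-1)(\vartheta_{j-1}-\theta).$$
By the almost sure rate in (E), this is a.s. $O(n_j^{-1/2+\epsilon})$ for every $\epsilon>0$. Hence, almost surely,
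$$t_j=t_j^*\ \text{ for all large }j,\qquad t_j-\theta=O(n_j^{-1/2+\epsilon}).\tag{9}$$
By (A) and Lemma 2, a.s. $p_j\to\pi$ and $q_j\to\pi$ pointwise, which proves (1). So far we have used only the almost sure rate in (E). Lemma 1(c), applied to $T_n$, completes (i).

For (ii), decompose
$$\begin{aligned}N_n(F)-ng_F(\theta)={}&\sum_{i\le n}F(\xi_i)\{X_i-p_{[i]}(\xi_i)\}\\&+\sum_{i\le n}\{F(\xi_i)p_{[i]}(\xi_i)-g_F(t_{[i]})\}\\&+\sum_{i\le n}\{g_F(t_{[i]})-g_F(\theta)\}.\end{aligned}\tag{10}$$

The first sum is $o_P(\sqrt n)$, by Proposition 4(b) applied to each row of $F$.

The second sum differs from $\sum_{i\le n}\{F(\xi_i)\pi(\xi_i)-g_F(\theta)\}$ by a martingale. That martingale has second moment at most $\sum_{i\le n}E\|F(p_{[i]}-\pi)\|^2$, which is $o(n)$ by dominated convergence.

For the third sum, choose $\epsilon$ with $(1/2-\epsilon)(1+\delta)>1/2$. By (9) and admissibility, the sum equals
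$$D_F\sum_{i\le n}(t_{[i]}^*-\theta)+o(\sqrt n)\quad\text{a.s.}$$
The definition of $t_j^*$ makes this sum telescope. With $J$ and $\lambda$ as in (8),
$$\sum_{i\le n}(t_{[i]}^*-\theta)=(1-\lambda)\,n_J(\vartheta_J-\theta)+\lambda\,n_{J-1}(\vartheta_{J-1}-\theta).\tag{11}$$
By (3), each of $n_{J-3},\dots,n_J$ is $n(1+o(1))$. Also $E|T_n-T_l|^2=O(|n-l|)$. So (E) shows that (11) equals $T_n+o_P(\sqrt n)$, and (4) follows.

Now apply Lemma 1(c) with $G_k=F\pi-g_F(\theta)+D_F(h_0+h_k)$. Since $\bar h_k=0$, we have $E_\pi GG^T=B_F$. This proves (ii).

For (iii), condition (E′) and Lemma 1(a) give the rate for $\hat\theta_n$. The three sums in (10) are then a.s. $O(\sqrt{n\log\log n})$, by Proposition 4(c), Lemma 1(a) and (11) respectively. ∎

## 7. Proof of Theorem 2

Let $M_n(t)=n^{-1}\sum_{i\le n}\omega_im^t(i)$. The weights $\omega_i$ are uniformly bounded. Replacing each summand by its conditional mean given $\mathcal F_{i-1}$ gives
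$$\tilde M_n(t)=\sum_k\int\alpha_{nk}\,\bar m_k^t\,dP.$$
Here $\alpha_{nk}=n^{-1}\sum_{i\le n}q_{[i]k}$ in (P), and $\alpha_{nk}=n^{-1}\sum_{i\le n}q_{[i]k}/p_{[i]k}$ in (N).

**Consistency.** By Lemma 1(a), $M_n(t)-\tilde M_n(t)\to0$ a.s. for each $t$. By (M),
$$E\sup_{|t-t'|\le\epsilon}|m_k^t-m_k^{t'}|\to0\quad\text{as }\epsilon\to0.$$
A finite net and the ordinary strong law therefore make the convergence uniform on $\Theta$.

In (P), $\alpha_{nk}(x)\ge\alpha(x):=\frac12\min_{k,t}\pi_k(t,x)>0$. Also $\bar m_k^t\le\bar m_k^\theta$ by Jensen's inequality. Therefore
$$\tilde M_n(t)-\tilde M_n(\theta)\le\sum_k\int\alpha\,(\bar m_k^t-\bar m_k^\theta)\,dP.$$
The right side is continuous in $t$ and negative for $t\ne\theta$. In (N), Lemma 2 gives $\alpha_{nk}\to1$ uniformly, so $\tilde M_n(t)\to\sum_kEm_k^t$ uniformly. In both settings, $\hat\theta_n\to\theta$ a.s.

**Linearization.** For large $n$, Taylor's formula for the first-order condition gives
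$$H_n(\hat\theta_n-\theta)=\frac1n\sum_{i\le n}\omega_is(i),\tag{12}$$
where $H_n$ is the average of $-\ddot M_n$ on the segment from $\theta$ to $\hat\theta_n$. Lemma 1(a) and the same modulus-of-continuity argument, now for $\ddot m$, give
$$H_n=-\sum_k\int\alpha_{nk}(x)\,E[\ddot m_k^\theta\mid\xi=x]\,dP(x)+o(1)\quad\text{a.s.}$$

**Setting (P).** Here $H_n\succeq\sum_kE[\alpha s_ks_k^T]+o(1)$. The fixed matrix on the right has the same kernel as $\mathcal I$, so it is positive definite. Then (12) and Lemma 1(a) give $\hat\theta_n-\theta=O(\sqrt{\log\log n/n})$ a.s.

By the first paragraph of Section 6, $q_j\to\pi$ pointwise a.s. Hence $H_n\to\mathcal I$ a.s., and (12) gives (E′).

**Setting (N).** Here $H_n\to H$ a.s. Also $\sum_kEs_k=0$, because $\theta$ is an interior maximizer. For scalar square-integrable $G$ we have the identity
$$\sum_{i\le n}\omega_iG(i)=\sum_{i\le n}\sum_k\bar G_k(\xi_i)+\sum_{i\le n}\omega_i(G-\bar G)(i)+R_n,\tag{13}$$
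where $R_n$ is as in Proposition 4 with $f_{jk}=\bar G_k/p_{jk}$.

Apply (13) to the coordinates of $s$. Lemma 1(a) bounds the first two sums, and Proposition 4(a) bounds $R_{n_j}$. With (12), this gives the almost sure rate in (E). Hence $t_j\to\theta$ a.s., by (9).

For general $G$, Proposition 4(b) now gives $R_n=o_P(\sqrt n)$. Replacing $\omega_i$ by $1/\pi_{A_i}(\xi_i)$ in the second sum of (13) changes it by a martingale with second moment $o(n)$. This proves (5). Finally, (5) with $G=s$ and (12) give the expansion in (E). ∎

## 8. Proof of Theorem 3

We use the Hájek–Le Cam theorems in the following form [19, Theorems 3.11.2 and 3.11.5]. Suppose that, under $\mathbb P_{n,0}$,
$$\log\frac{d\mathbb P_{n,\sigma}}{d\mathbb P_{n,0}}=\Delta_n(\sigma)-\tfrac12\langle\sigma,\sigma\rangle+o_P(1),\tag{14}$$
where the finite-dimensional laws of $\Delta_n$ converge to those of a centered Gaussian process with covariance $\langle\cdot,\cdot\rangle$. Suppose also that
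$$\sqrt n(\kappa_{n,\sigma}-\kappa_{n,0})\to\langle\chi,\sigma\rangle\tag{15}$$
for a vector $\chi$ of elements of $\mathbb H$. Then (i) and (ii) hold for every sequence of statistics, with the Gram matrix of $\chi$ as the covariance.

We verify (14) and (15) with
$$\Delta_n(\sigma)=n^{-1/2}\sum_{i\le n}\{\sigma_0(\xi_i)+\sigma(i)\},\qquad \chi_0=F\pi-g_F(\theta)+D_Fh_0,\qquad \chi_k=D_Fh_k.$$
Here and below, $\sigma(i)$ and $E_\pi$ refer to the components $k\ge1$. The coordinates of $\chi$ lie in $\mathbb H$, and their Gram matrix is $B_F$. Lemma 1(c) gives the convergence of $\Delta_n$.

**Proof of (14).** This is Le Cam's expansion; for adaptive assignment see also [12]. The assignment probabilities cancel, so the likelihood ratio of the observed data is $\prod_{i\le n}\rho_{n0}(\xi_i)\rho_n(i)$.

Put $\eta_{nk}=2(\sqrt{\rho_{nk}}-1)$. Then $\sqrt n\,\eta_{nk}\to\sigma_k$ in $L^2$. This is assumed for the parametric factors, and follows from dominated convergence for the others. For $k\ge1$, the identity $E[\rho_{nk}\mid\xi]=1$ gives $\bar\eta_{nk}=-\frac14E[\eta_{nk}^2\mid\xi]$.

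A martingale second-moment bound gives
$$\sum_{i\le n}(\eta_n-\bar\eta_n)(i)=n^{-1/2}\sum_{i\le n}\sigma(i)+o_P(1).$$
The $L^2$ convergence and Lemma 1(b) give, in probability,
$$\sum_{i\le n}\eta_n(i)^2\to E_\pi\sigma^2,\qquad\sum_{i\le n}\bar\eta_n(i)\to-\tfrac14E_\pi\sigma^2,\qquad\max_{i\le n}|\eta_n(i)|\to0.$$
Since $\log\rho=\eta-\eta^2/4+o(\eta^2)$,
$$\sum_{i\le n}\log\rho_n(i)=n^{-1/2}\sum_{i\le n}\sigma(i)-\tfrac12E_\pi\sigma^2+o_P(1).$$
The same calculation with unconditional means handles the i.i.d. factors $\rho_{n0}(\xi_i)$. This proves (14).

**Proof of (15).** We first show that
$$\sqrt n(\theta_{n,\sigma}-\theta)\to Eh_0\sigma_0+E_\pi h\sigma.\tag{16}$$
In (P), both sides equal $a$.

In (N), $\rho_{n0}\rho_{nk}\le4$ and $\sqrt n(\rho_{n0}\rho_{nk}-1)\to\sigma_0+\sigma_k$ in $L^2$. The perturbed criterion therefore converges uniformly, so $\theta_{n,\sigma}\to\theta$. Its first-order condition gives
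$$(H+o(1))\sqrt n(\theta_{n,\sigma}-\theta)=\sum_kE[s_k(\sigma_0+\sigma_k)]+o(1).$$
By the definitions of $h_0$ and $h$, this is (16).

Now write
$$\kappa_{n,\sigma}=g_F(\theta_{n,\sigma})+E[(\rho_{n0}-1)F(\xi)\pi(\theta_{n,\sigma},\xi)].$$
We have $\sqrt n(\rho_{n0}-1)\to\sigma_0$ and $F\pi(\theta_{n,\sigma},\cdot)\to F\pi$ in $L^2(P)$. With (16) and admissibility, this proves (15), and hence (i) and (ii).

**Proof of (iii).** Expansion (4) says that $S_{n,0}=\Delta_n(\chi)+o_P(1)$. If it holds, Le Cam's third lemma gives $S_{n,0}\Rightarrow N(\langle\chi,\sigma\rangle,B_F)$ under $\mathbb P_{n,\sigma}$. By (15), the design is regular with limit $N(0,B_F)$.

For the converse we may treat each row of $F$ separately, so let $\beta=B_F$ be scalar. Let $(S,\Delta)$ be any subsequential weak limit of $(S_{n,0},\Delta_n(\chi))$ under $\mathbb P_{n,0}$. Both marginals are $N(0,\beta)$.

By regularity and (15), $S_{n,0}\Rightarrow N(a\beta,\beta)$ under $\mathbb P_{n,a\chi}$ for every real $a$. The general form of Le Cam's third lemma then gives
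$$E[S\,e^{a\Delta-a^2\beta/2}]=a\beta.$$
Differentiating at $a=0$ gives $E[S\Delta]=\beta$, so $E(S-\Delta)^2=0$. This holds for every subsequential limit, which proves (4). ∎

## 9. Proof of Theorem 4

**(i)** Put $U_n=\sum_{i\le n}\int(\psi_{i1}-\pi_1)\,dP$, and let $D_1$ be the first row of $D$. The first coordinate of (4) says that $U_n=\sum_{i\le n}d_i+o_P(\sqrt n)$, where
$$d_i=\pi_1(\xi_i)-X_{i1}+D_1\{h_0(\xi_i)+h(i)\}+\int(\psi_{i1}-\pi_1)\,dP.$$
The $d_i$ are martingale differences, and their last term tends to zero in $L^2$ by (1). By Lemma 1(c), the finite-dimensional laws of $n^{-1/2}U_{\lfloor ns\rfloor}$ converge to those of a Brownian motion with variance
$$\varsigma^2=E\pi_1(1-\pi_1)+E(D_1h_0)^2+D_1VD_1^T>0.$$

Fix an even integer $m$. Cut $(n,2n]$ into $m$ consecutive intervals of lengths $n/m+O(1)$. Let $e_l$ be the average increment of $U$ on the $l$th interval. Then $\sqrt{n/m}\,(e_1,\dots,e_m)$ converges in law to $m$ independent $N(0,\varsigma^2)$ variables.

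By Cauchy–Schwarz,
$$\mathcal E_n\ge\sum_{n<i\le2n}(U_i-U_{i-1})^2\ge\Big(\frac nm-O(1)\Big)\sum_{l\le m}e_l^2.$$
The right side converges in law to $\varsigma^2$ times a chi-squared variable with $m$ degrees of freedom.

Also, with probability tending to one, $e_{2l-1}\ne e_{2l}$ for every $l\le m/2$. Each such inequality forces an update within the corresponding pair of intervals, so $\Pr(\mathcal U_n\ge m/2)\to1$. Since $m$ is arbitrary, (i) follows.

**(ii)** Choose integers $a_s\to\infty$ with $a_0=0$, $a_{s+1}-a_s\in\{0,1\}$, $a_s=o(s)$ and
$$4^{a_s}\le\max\Big(1,\inf_{n\ge2^s}r_n\Big).$$
Let $n_1=1$, and cut each $(2^s,2^{s+1}]$ into $2^{a_s}$ equal batches. For these batches, use nested generating partitions with at most $2^{a_s}$ cells. The batch sizes $2^{s-a_s}$ are nondecreasing, and $2^{a_s}<\gamma_j\le2^{a_s+1}$. So all requirements of Section 2 hold.

Let $2^s\le n<2^{s+1}$ and $\Gamma=2^{a_s}$. The interval $(n,2n]$ meets at most $3\Gamma$ batches, so $\mathcal U_n\le3\Gamma=O(r_n)$.

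For these batches and large $n$, condition (E′) and Doob's inequality for $T_n$ give
$$\max_j|t_j-\theta|\le8\Gamma\max_{n/2\le l\le2n}|\hat\theta_l-\theta|=O_P(\Gamma n^{-1/2}).$$
Hence $\sum_{n<i\le2n}\|p_{[i]}-\pi\|^2=O_P(\Gamma^2)$.

Next, conditioning on $\mathcal H_j$ and using $E(1+\nu_j(C))^{-1}\le1/(b_jP(C))$ gives
$$b_{j+1}E\|z_j\|^2\le b_j\sum_{C\in\mathcal P_j}P(C)\,E\frac2{1+\nu_j(C)}\le2L_j.$$
Since $\|q_j-p_j\|\le\|z_{j-1}\|$, summing over at most $3\Gamma$ batches gives $\sum_{n<i\le2n}\|q_{[i]}-p_{[i]}\|^2=O_P(\Gamma^2)$. Therefore $\mathcal E_n=O_P(\Gamma^2)=O_P(r_n)$. ∎
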